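\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\FM}{FM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp critical drift bounds for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the frog model with drift on the rooted $d$-ary tree, each non-root vertex holds one dormant particle, which begins a random walk with rootward drift $p$ once it is visited. Let $p_d$ be the critical drift for recurrence. We prove that $\sup_{d\ge3}p_d=p_3=1/4$. The best previous upper bound was $42/145$. In particular, the frog model with simple random walks on the ternary tree is recurrent, as conjectured by Hoffman, Johnson, and Junge. We also prove that $p_d\to(2-\sqrt2)/4$, as conjectured by Beckman, Frank, Jiang, Junge, and Tang.
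\end{abstract}

\maketitle

\section{Introduction}

The frog model $\FM(d,p)$ takes place on the rooted tree $\T_d$ in which every vertex has $d$ children. It starts with an active particle at the root and one dormant particle at every other vertex. Active particles perform independent $p$-biased walks: each step goes to the parent with probability $p$ and to each child with probability $(1-p)/d$. From the root, a particle steps to a uniform child. A dormant particle is activated when its vertex is first visited. The model is \emph{recurrent} if the root is almost surely visited infinitely often, and the \emph{critical drift} is
\[
p_d=\inf\{p:\FM(d,p)\text{ is recurrent}\}.
\]
We assume $0<p<1/2$ throughout.

Simple random walk corresponds to $p=1/(d+1)$. In that case Hoffman, Johnson, and Junge \cite{HJJ17} proved recurrence for $d=2$ and transience for $d\ge5$, and they conjectured recurrence for $d=3$. Rosenberg \cite{Ros} proved recurrence on the tree whose generations alternate between three and two children.

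The critical drift was introduced by Beckman, Frank, Jiang, Junge, and Tang \cite{BFJJT}, who showed that $\sup_{d\ge3}p_d\le0.4155$. This bound was lowered to $1/3$ by Guo, Tang, and Wei \cite{GTW}, to $5/17$ by Bailey, Junge, and Liu \cite{BJL}, and to $42/145\approx0.2897$ in \cite{Mat}. We find the exact value.

\begin{theorem}\label{thm:sup}
$\FM(d,1/4)$ is recurrent for every $d\ge3$, and
\[
\sup_{d\ge3}p_d=p_3=1/4.
\]
\end{theorem}

The case $d=3$ is the conjecture from \cite{HJJ17}. It is also expected that $p_d$ is strictly decreasing. For $\sup_{d\ge4}p_d$, the known bounds are $27/100$ \cite{BJL} and $40/153\approx0.2614$ \cite{Mat}. We improve these enough to separate $p_3$ from all later values.

\begin{theorem}\label{thm:four}
$\sup_{d\ge4}p_d<1/4$.
\end{theorem}

The frog model is dominated by the branching random walk that doubles on every step away from the root. The critical drift of that walk is $q^*=(2-\sqrt2)/4\approx0.1464$, and it was conjectured in \cite{BFJJT} that $p_d\to q^*$. The best previous result is $\limsup p_d\le1/6$, from \cite{BJL}. The same paper shows that non-backtracking paths, on which the earlier recurrence proofs rest, cannot give a smaller constant.

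\begin{theorem}\label{thm:lim}
$\lim_{d\to\infty}p_d=(2-\sqrt2)/4$.
\end{theorem}

We do not address the monotonicity of the whole sequence $p_d$, or the conjectured transience of $\FM(4,1/5)$.

\subsection{Overview of proofs}
We study the number $V$ of particles that leave a subtree for good after one particle has entered it for good. All particles keep their full paths. The law of $V$ dominates its image under the self-similar operator of \cite{HJJ17,HJJ16,BJL}. As in \cite{HJJ16}, we use the operator to raise a lower bound on $V$ indefinitely. For $d\ge4$ and $p$ near $1/4$, this can be started from the trivial bound. For $d=3$, and for $p$ near $q^*$, we first need to know that $V$ is fairly large. This is where backtracking is used.

For Theorem~\ref{thm:lim}, the initial bound comes from a finite-time coupling with branching random walk. This follows the plan used in \cite{BJL} for the non-backtracking model.

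For $d=3$, the initial bound is our main new ingredient. We show that the dormant particles of a visited subtree can be replaced by a Poisson number of unrestricted walks started just above it. We also show that the subtree is worth more when several particles have arrived at it. The two statements are proved together by induction on the Poisson mean. Comparison through avoidance probabilities goes back to Kuulasmaa \cite{Kuu}, and related orders were developed for the frog model in \cite{JJ}. Allowing a second particle into a subtree was an ingredient of \cite{Ros}.

\subsection{Organization}
Section~\ref{sec:op} introduces $V$ and gives a criterion for recurrence. Section~\ref{sec:rep} develops the Poisson replacement for $d=3$. Theorems~\ref{thm:sup} and~\ref{thm:four} are proved in Section~\ref{sec:sup}, and Theorem~\ref{thm:lim} in Section~\ref{sec:lim}. Section~\ref{sec:num} verifies an explicit inequality needed in Section~\ref{sec:rep}.

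\section{The exit count and its operator}\label{sec:op}

\subsection{The process}
We work on the $(d+1)$-regular tree in which every vertex $v$ has a parent $v^-$ and $d$ children. Write $T_v$ for $v$ together with its descendants. A $p$-biased walk from $v$ visits $v^-$ with probability $\hat p=p/(1-p)$. It visits a given child with probability $1/d$, the smaller root of
\[
\theta=\frac{1-p}d+\frac{p(d-1)}d\,\theta+p\theta^2.
\]
So the probability of stepping to $v^-$ and never returning is $p(1-1/d)$. For a given child it is $(1-2p)/d$. Hence the last departure from $v$ is to $v^-$ with probability
\[
p^*=p^*(d)=\frac{p(d-1)}{d-(d+1)p},
\]
and otherwise it is to a uniform child. For a walk conditioned to avoid one child, the last departure is to $v^-$ with probability $\hat p$, and otherwise it is to a uniform one of the other children. These are the transition probabilities of \cite{GTW}.

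A \emph{descending walk} from $v$ is a walk from $v$ conditioned to avoid $v^-$. Put one dormant particle at each vertex of $T_v$, including $v$, and none elsewhere. Start the activation with a descending walk from $v$. Let $V$ be the number of activated particles that eventually leave $T_v$ forever, and set
\[
f(x)=\E(1-x)^V,\qquad 0\le x\le1.
\]
Thus $f(x)$ is the probability that none of these particles is marked, when each is marked independently with probability $x$.

\begin{lemma}\label{lem:rec}
If $f=0$ on $(0,1]$, then $\FM(d,p)$ is recurrent.
\end{lemma}

\begin{proof}
The hypothesis says that $V=\infty$ almost surely. After its last visit to the root, the initial particle of $\FM(d,p)$ is a descending walk from some child $v$. View $\T_d$ as $T_{v^-}$. A walk on the regular tree, with its excursions above $v^-$ erased, is a possibly stopped copy of the walk on $\T_d$. Under this coupling, every particle counted by $V$ is activated in $\FM(d,p)$ and visits the root.
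\end{proof}

\subsection{The operator}
Given a law $\pi$ on $\{0,1,\dots,\infty\}$, the \emph{star process} has leaves $1,\dots,d$, and leaf $1$ is opened at the start. A resident particle exits with probability $p^*$, and otherwise it opens a uniform leaf. When a leaf is first opened, it releases an independent $\pi$-distributed number of particles. Each of these exits with probability $\hat p$, and otherwise it opens a uniform one of the other leaves.

\begin{lemma}\label{lem:star}
If $\pi$ is the law of $V$, then $V$ stochastically dominates the number of exits in the star process.
\end{lemma}

\begin{proof}
We explore part of the process that defines $V$. For the entering particle and the particle at $v$, reveal only the direction of the last departure from $v$. Call a child open once a revealed last departure goes to it.

Take an open child $c$ that has not been treated, and a particle that opened it. The path of that particle after its last departure is an unrevealed descending walk from $c$. Reveal it. Then reveal the paths of the particles it activates, directly or indirectly, using only particles of $T_c$. Stop revealing each path at its last visit to $T_c$, if there is one.

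The number of these particles that leave $T_c$ forever is a copy of $V$, independent of what was revealed earlier. Their remaining paths are independent walks from $v$ conditioned to avoid $c$. Reveal the directions of their last departures from $v$, and continue. This produces the star process, and every exit is counted by $V$.
\end{proof}

The next lemma is a form of Sellke's threshold construction \cite{Sel}. For $1\ge g_0\ge\dots\ge g_n\ge0$ and independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, let
\[
J(g)=\min\bigl\{j:\#\{i:U_i>g_j\}\le j\bigr\}.
\]
Increasing the $g_j$ can only decrease $J(g)$.

\begin{lemma}\label{lem:thr}
Let $R_1,\dots,R_n$ be independent random subsets of $\{*,1,\dots,n\}$. Suppose that $R_i$ misses $\{*\}\cup C$ with probability $g_{|C|}$ whenever $C\subset\{1,\dots,n\}\setminus\{i\}$. Let $B$ be the smallest set that contains every $i$ for which $R_i$ meets $\{*\}\cup B$. Then $|B|$ has the law of $J(g)$.
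\end{lemma}

\begin{proof}
Put $B_0=\emptyset$, and let $B_{t+1}$ consist of the $i$ for which $R_i$ meets $\{*\}\cup B_t$. These sets increase to $B$. Given $B_0,\dots,B_t$, each $i\notin B_t$ stays out of $B_{t+1}$ independently, with probability $g_{|B_t|}/g_{|B_{t-1}|}$. For $t=0$ the denominator is read as $1$. The sequence $j_0=0$, $j_{t+1}=\#\{i:U_i>g_{j_t}\}$ evolves by the same rule and increases to $J(g)$.
\end{proof}

For a nonincreasing $g:[0,1]\to[0,1]$ and $x\in[0,1]$, take $n=d-1$,
\[
g_j=g\Bigl(\hat px+\frac{(1-\hat p)j}{d-1}\Bigr),
\]
and $J=J(g_0,\dots,g_{d-1})$. Define
\[
\A g(x)=\E\Bigl[\Bigl(1-p^*x-\frac{(1-p^*)J}{d}\Bigr)g_J\Bigr].
\]

\subsection{Properties of $\A$}

\begin{lemma}\label{lem:A}
If $g(x)=\E(1-x)^X$ with $X\sim\pi$, then $\A g(x)$ is the probability that the star process has no marked exit. For any nonincreasing $g$, the bound $f\le g$ implies $f\le\A g$.
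\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:thr} to the leaves $2,\dots,d$, with $*$ standing for a marked exit. There is no marked exit exactly when the resident and the particles of leaf $1$ all miss $\{*\}\cup B$. This proves the first claim, and then Lemma~\ref{lem:star} gives $f\le\A f$. The quantity averaged in $\A g$ is increasing in $g$ and decreasing in $J$, so $\A f\le\A g$.
\end{proof}

Consider the star process with $m$ leaves, with $p^*=p^*(m)$ and $\pi=\Poi(\lambda)$. Let $K$ be the number of leaves opened, and let $I$ indicate that the resident exits. Put
\[
G_m(\lambda,x)=\E\bigl[(1-x)^Ie^{\lambda x(1-\hat pK)}\bigr].
\]

\begin{proposition}\label{prop:suff}
Let $2\le m\le d$, $\lambda_0\ge0$ and $\epsilon>0$. Suppose that $f(x)\le e^{-\lambda_0x}$ and $G_m(\lambda,x)\le e^{-\epsilon x}$ for all $x\in[0,1]$ and $\lambda\ge\lambda_0$. Then $\FM(d,p)$ is recurrent.
\end{proposition}

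\begin{proof}
By Poisson thinning, $\A$ sends $e^{-\lambda x}$ to $e^{-\lambda x}G_d(\lambda,x)$. The coupling of \cite{BJL,Mat} gives $G_d\le G_m$, as follows. The resident exits with probability $p^*$, and it opens a new leaf with probability $p^*(1-2p)/p$. Both increase with $d$. Now move the non-exiting particles one at a time. When $k$ leaves are open, the next particle opens a new leaf with probability $(d-k)/(d-1)$, which is also nondecreasing in $d$. So we may couple the processes with both $I$ and $K$ nondecreasing in $d$.

Iterating Lemma~\ref{lem:A} gives $f(x)\le e^{-(\lambda_0+n\epsilon)x}$ for all $n$. Lemma~\ref{lem:rec} completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
$G_m(\lambda,x)\le e^{-p^*(m)x}\bigl(1+2^me^{-\hat p\lambda}+e^{(1-m\hat p)\lambda}\bigr)^x$.
\end{lemma}

\begin{proof}
Let $K'\le K$ be the number of leaves opened without the resident's help. It is independent of $I$, so Jensen's inequality gives
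\[
G_m\le e^{-p^*x}\bigl(\E e^{\lambda(1-\hat pK')}\bigr)^x.
\]
For $1\le k<m$, a given set of $k$ leaves sends no particle to the other leaves with probability
\[
e^{-\lambda(1-\hat p)k(m-k)/(m-1)}\le e^{-\lambda(1-\hat p)}.
\]
Thus $\P(K'=k)\le\binom{m-1}{k-1}e^{-\lambda(1-\hat p)}$. Now sum separately over $k=1$, over $1<k<m$, and over $k=m$.
\end{proof}

\section{Poisson replacement on the ternary tree}\label{sec:rep}

In this section $d=3$ and $p=1/4$, so particles perform simple random walk on the $4$-regular tree. A walk visits a given vertex at distance $n$ with probability $3^{-n}$. By first-step analysis, it visits at least one of $j$ given neighbors with probability $b_j=3j/(8+j)$.

A \emph{target} $S$ is a set of vertices together with a Borel set of ends. A walk \emph{hits} $S$ if it visits one of these vertices or converges to one of these ends. Write $h_S(u)$ for the probability of this from $u$. Call $S$ \emph{admissible for $v$} if it contains no vertex of $T_v\cup\{v^-\}$ and no end of $T_v$. In that case
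\[
h_S(v)=h_S(v^-)/3\le b_3/3=3/11.
\]

Start $k\ge1$ active particles at $v$, with one dormant particle at each vertex of $T_v$ and none elsewhere. Let $F_k(S)$ be the probability that no active particle ever hits $S$. Put $\sigma(0)=0$ and $\sigma(k)=1-2^{1-k}$ for $k\ge1$. For $\Lambda\ge0$, let $H(\Lambda)$ be the statement that
\begin{equation}\label{eq:H}
F_k(S)\le(1-h)^k\,e^{-3\Lambda h}\,\bigl(1-\tfrac45\sigma(k)h\bigr),\qquad h=h_S(v),
\end{equation}
for all $v$, all $k\ge1$, and all $S$ admissible for $v$. The first factor belongs to the $k$ entering particles. The second is the probability that $\Poi(\Lambda)$ walks from $v^-$ avoid $S$. The third is the gain from multiple arrivals.

\begin{proposition}\label{prop:H}
$H(16/3)$ holds.
\end{proposition}

For the rest of the section, fix $v$, $k$, and an admissible $S$ with $h=h_S(v)>0$. The case $h=0$ of \eqref{eq:H} is trivial.

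\subsection{Construction}
The \emph{batch process} has no dormant particles. It begins with $k+1$ walks at $v$, and with the three children of $v$ closed. A walk pauses whenever it is at a closed child. Once every walk has paused or has been run forever, we choose a closed child at which some walk is paused, and we open it. The walks there resume, and a new batch of $\Poi(\Lambda)$ walks starts at $v$. We repeat until no walk is paused. The choices may depend on the past and on independent randomness.

Let $n_i$ be the number of walks paused at the $i$th opened child when it is opened. Set $n_i=0$ if there is no $i$th opening. Let $\mathcal N$ be the event that no walk hits $S$.

\begin{lemma}\label{lem:sub}
If $H(\Lambda)$ holds, then for every rule of choice,
\[
F_k(S)\le\E\Bigl[1_{\mathcal N}\prod_{i=1}^3\bigl(1-\tfrac4{15}\sigma(n_i)h\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Consider a state consisting of a set of closed children and finitely many active particles. Let $\Psi$ be the probability that no particle hits $S$ in the frog model started from this state, with dormant particles exactly in the subtrees of the closed children. Initially $\Psi=F_k(S)$.

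Run the active particles until they reach a closed child. Set $\Psi=0$ if one of them hits $S$ on the way, and discard those that never pause. By the strong Markov property, this preserves the expectation of $\Psi$.

Now suppose that $n\ge1$ particles are at a closed child $c$. Reveal the paths of all dormant particles in the other closed subtrees. Form $S'$ by adding to $S$ each vertex of those subtrees whose activation leads to a hit of $S$ using only the revealed paths. Then $S'$ is admissible for $c$, and
\[
3h_{S'}(c)=h_{S'}(v)\ge h.
\]

If $S$ is never hit, then $S'$ is avoided by the $n$ particles at $c$ and by the particles they activate using $T_c$ alone. It is also avoided by the other active particles. These two events are independent given $S'$. So $H(\Lambda)$, applied at $c$, gives
\[
\Psi\le\bigl(1-\tfrac4{15}\sigma(n)h\bigr)\,
\E\Bigl[e^{-\Lambda h_{S'}(v)}\prod_u\bigl(1-h_{S'}(u)\bigr)\Bigr],
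\]
where $u$ runs over the positions of all active particles, with multiplicity. The last expectation is exactly the mean of $\Psi$ after $c$ is opened and a batch is added. Iterate until no particle is paused.
\end{proof}

\subsection{The probability of avoiding the target}
Define
\[
\beta_0=0,\qquad\beta_1=\tfrac13-0.145h,\qquad\beta_2=\tfrac35-0.254h,\qquad\beta_3=\tfrac9{11}-0.34h,
\]
and $a_j=1-h-\beta_j$. Explicitly,
\[
a_0=1-h,\qquad a_1=\tfrac23-0.855h,\qquad a_2=\tfrac25-0.746h,\qquad a_3=\tfrac2{11}-0.66h.
\]
For $h\le3/11$ we have $a_0>a_1>a_2>a_3>0$, $a_1\le\frac23a_0$, and $a_2\le\frac25a_0$.

\begin{lemma}\label{lem:hit}
Let $B$ be a set of $j$ children of $v$. A walk from $v$ visits $B$ and avoids $S$ with probability at least $\beta_j$.
\end{lemma}

\begin{proof}
Let $P$ be the probability of visiting $B$ with no earlier hit of $S$. Let $Q$ be the probability of hitting $S$ with no earlier visit to $B$. Then $h=Q+Ph/3$. The vertices of $S$ are at distance at least $2$ from $v$, so $b_j\le P+Qb_j/9$. Therefore the probability in question satisfies
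\[
P\Bigl(1-\frac h3\Bigr)\ge b_j\,\frac{(1-h/9)(1-h/3)}{1-b_jh/27}
\ge b_j-\frac{b_j(12-b_j)}{27}\,h\ge\beta_j.\qedhere
\]
\end{proof}

Put $z=e^{\Lambda h}$ and $q_j=e^{-\Lambda\beta_j}$. Define $L(\Lambda,h)=w_1D_1+w_2D_2+w_3D_3$, where
\begin{equation}\label{eq:L}
\begin{aligned}
w_1&=\frac{3(a_1^2-a_3^2)}{a_0},& D_1&=q_1^2\,\frac{z-1}h,\\
w_2&=\frac{3(a_2^2-a_3^2)}{a_0},& D_2&=q_2(z+1-2q_1)\,\frac{z-1}h,\\
w_3&=\frac{a_3^2}{a_0},& D_3&=\frac{z^3-1}h.
\end{aligned}
\end{equation}
These formulas extend by continuity to $h=0$.

\begin{lemma}\label{lem:N}
We have $z^3a_0^{-k}\,\P(\mathcal N)\le a_0+hL_k$, where
\[
L_k=(\tfrac25)^{k-1}L+\tfrac34\bigl((\tfrac23)^{k-1}-(\tfrac25)^{k-1}\bigr).
\]
\end{lemma}

\begin{proof}
Assign a batch to each child in advance. Apply Lemma~\ref{lem:thr} with $R_i$ recording the children visited by the batch of child $i$, and with $*$ standing for a hit of $S$. The event $\mathcal N$ occurs exactly when the $k+1$ initial walks avoid $S\cup B$.

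By Lemma~\ref{lem:hit}, one walk avoids $S$ and $j$ given children with probability at most $a_j$. So a batch does this with probability at most $g_j=q_j/z$. By monotonicity, $\P(\mathcal N)\le\E a_J^{k+1}$, where $J=J(g)$ and $n=3$. From the definition of $J$,
\begin{align*}
\P(J\ge1)&=1-g_0^3=hz^{-3}D_3,\\
\P(J=1)&=3(1-g_0)g_1^2=3hz^{-3}D_1,\\
\P(J=2)&=3g_2\bigl((1-g_1)^2-(g_0-g_1)^2\bigr)=3hz^{-3}D_2.
\end{align*}
This gives the claim for $k=1$.

The contribution of $\{J=1\}$ to $L$ is $M=3a_1^2D_1/a_0$. Each further entering particle multiplies the contribution of $\{J=j\}$ by $a_j/a_0$. This ratio is at most $2/3$ for $j=1$ and at most $2/5$ for $j\ge2$. So it remains to show that $M\le3/4$.

Maximizing over $\Lambda$ and then using Cauchy--Schwarz,
\[
D_1=\int_0^1\Lambda e^{-\Lambda(2\beta_1-th)}\,dt
\le\frac1e\int_0^1\frac{dt}{2\beta_1-th}
\le\frac1{e\sqrt{2\beta_1(2\beta_1-h)}}.
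\]
For $h\le3/11$, expanding shows that $2\beta_1(2\beta_1-h)\ge\frac49(1-1.4h)^2$ and that $a_1^2\le\frac49(1-1.4h)a_0$. Hence $M\le2/e<3/4$.
\end{proof}

\subsection{The gain from multiple arrivals}
For $\ell\ge0$, put $y=e^{-0.13\ell}$ and
\begin{equation}\label{eq:Gamma}
\begin{gathered}
c_1=1-y+(1-y^2)^2,\qquad c_2=(1-y)^2(1+2y^2-y^4)+(1-y^2)^3,\\
\Gamma(\ell)=\frac{18+72c_1+84c_2}{605}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:gain}
If $H(\Lambda)$ holds and $0\le\ell\le\Lambda$, then
\[
z^3a_0^{-k}F_k(S)\le1-h\bigl(1+\Gamma(\ell)(1-\tfrac{11}9h)-L_k\bigr).
\]
\end{lemma}

\begin{proof}
This time index the three batches by their order of use. Let $\mathcal E\subset\mathcal N$ be the event that the initial walks and all three batches, used or not, avoid $S$. Then $\P(\mathcal E)=a_0^{k+1}z^{-3}$. Given $\mathcal E$, the initial walks and the batches remain independent, and each batch is a Poisson process of paths.

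We have $\beta_3/a_0\ge9/11$ and $\min(\beta_1,\beta_2/2)\ge0.26$. By Lemma~\ref{lem:hit} and symmetry, we may therefore tag some walks at their first pause, using independent coins, so that the following hold given $\mathcal E$.
\begin{itemize}
\item Each of two specified initial walks is tagged at each child with probability $3/11$, independently of the other.
\item The first batch has $N_1$ and $N_2$ walks tagged at the two children still closed, and the second batch has $N_3$ walks tagged at the last child. The $N_i$ are independent $\Poi(0.26\ell)$ variables, independent of the initial walks.
\end{itemize}
Note that $\E2^{-N_i}=y$ and $\P(N_i=0)=y^2$. For $N\sim\Poi(\mu)$ we have $\E\sigma(N)=(1-e^{-\mu/2})^2$.

We now choose the order of opening and give lower bounds $m_i\le n_i$. If neither initial walk is tagged, set all $m_i=0$. Otherwise, first open a child that holds a tagged walk. Any choice not specified below is arbitrary.

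With probability $54/121$, the two walks are tagged at different children. Open the other of these children second, and take
\[
(m_1,m_2,m_3)=(1,\,1+N_1,\,N_2+N_3).
\]
The mean of $\sum\sigma(m_i)$ in this case is $c_1$.

With probability $27/121$, both walks are tagged at the same child, and we take $m_1=2$. With probability $36/121$, exactly one is tagged, and we take $m_1=1$. In both cases we continue as follows.
\begin{itemize}
\item If $N_1>0$, open the corresponding child second, and take $(m_2,m_3)=(N_1,N_2+N_3)$.
\item If $N_1=0<N_2$, open the other child second, and take $(m_2,m_3)=(N_2,N_3)$.
\item Otherwise take $m_2=m_3=0$.
\end{itemize}
The mean of $\sigma(m_2)+\sigma(m_3)$ is then
\[
(1-y)^2+(1-y^2)^3+y^2\bigl((1-y)^2+(1-y^2)(1-y)^2\bigr)=c_2.
\]

Let $s=\frac4{15}h\sum\sigma(m_i)$. Combining the cases,
\[
\E[s\mid\mathcal E]=\frac{4h}{15}\cdot\frac{27/2+54c_1+63c_2}{121}=h\Gamma(\ell).
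\]
Since $m_1\le2$, we have $s\le2h/3$. Thus on $\mathcal E$, the product in Lemma~\ref{lem:sub} is at most
\[
1-s+s^2/3\le1-s(1-2h/9).
\]
It is at most $1$ elsewhere, so
\[
F_k(S)\le\P(\mathcal N)-a_0^{k+1}z^{-3}\,h\,\Gamma(\ell)(1-2h/9).
\]
Now apply Lemma~\ref{lem:N} and the bound $a_0(1-2h/9)\ge1-11h/9$.
\end{proof}

\subsection{The induction}
The following statement concerns only the explicit functions \eqref{eq:L} and \eqref{eq:Gamma}. It is proved in Section~\ref{sec:num}.

\begin{lemma}\label{lem:num}
There is $\epsilon>0$ with the following property. For each $\Lambda\in[0,16/3]$ there is $\ell\in[0,\Lambda]$ such that
\[
L(\Lambda,h)\le1+\Gamma(\ell)(1-\tfrac{11}9h)-\epsilon\qquad\text{for all }h\in[0,3/11].
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
The particle at $v$ is always activated, so $F_k(S)\le(1-h)^{k+1}$. This gives $H(0)$.

Assume $H(\Lambda)$ with $\Lambda\le16/3$. Take $\ell$ and $\epsilon$ from Lemma~\ref{lem:num}, where we may assume $\epsilon\le0.01$. Put $\gamma=\Gamma(\ell)(1-11h/9)$, and note that $\gamma\ge12/605$. We claim that
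\[
1+\gamma-L_k\ge\tfrac45\sigma(k)+\epsilon\qquad\text{for all }k\ge1.
\]
For $k=1$ this is Lemma~\ref{lem:num}. For $k=n+1\ge2$, the bound $L\le1+\gamma$ gives
\[
1+\gamma-L_k\ge\tfrac35\gamma+1-\tfrac34(\tfrac23)^n-\tfrac14(\tfrac25)^n
\ge\epsilon+\tfrac45(1-2^{-n}).
\]
The last step is a direct check for $n\le3$. For $n\ge4$, the two subtracted terms total less than $1/5$.

Lemma~\ref{lem:gain} now yields
\[
z^3a_0^{-k}F_k(S)\le\bigl(1-\tfrac45\sigma(k)h\bigr)e^{-\epsilon h},
\]
which is $H(\Lambda+\epsilon/3)$. After finitely many steps the parameter exceeds $16/3$. Since \eqref{eq:H} weakens as $\Lambda$ decreases, $H(16/3)$ follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sup}}\label{sec:sup}

For $d=3$ we use the functions
\[
\psi_\lambda(x)=e^{-\lambda x+x^2/2},\qquad\lambda\ge4,
\]
which are decreasing on $[0,1]$. Proposition~\ref{prop:H} gives the first bound of this form.

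\begin{lemma}\label{lem:start}
If $d=3$ and $p=1/4$, then $f\le\psi_4$.
\end{lemma}

\begin{proof}
The limit of a walk from $v$ has a non-atomic law, and it is not an end of $T_v$ with probability $p^*=1/4$. So there is an admissible target $S$, consisting only of ends, with $h_S(v)=x/4$. Each particle counted by $V$ hits $S$ independently with probability $x$.

Let $S^*$ be the random set of vertices of $T_v$ whose activation leads to a hit of $S$. Given $S^*$, let $Z$ be the probability that a descending walk from $v$ avoids $S^*$. Let $W$ be the probability that an unconditioned walk from $v$ avoids $S\cup S^*$. Then $f(x)=\E Z$, and Proposition~\ref{prop:H} gives
\[
\E W=F_1(S)\le(1-x/4)e^{-4x}.
\]
We compare $W$ with $Z$. Both vanish if $v\in S^*$, so suppose that $v\notin S^*$.

Let $\rho$ be the probability that a walk from $v$ visits $S^*$ with no earlier visit to $v^-$. From $S^*$, the walk reaches $v^-$ with probability at most $1/9$. Hence $\frac23(1-Z)\ge\frac89\rho$. A walk from $v$ visits $v^-$ and then returns with probability $1/9$. So it visits $S^*$ with probability at most
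\[
\tfrac98\rho\le\tfrac{27}{32}(1-Z).
\]
If $x\le5/8$, then $27/32\le1-x/4$. It follows that $W\ge(1-x/4)Z$, and so $f(x)\le e^{-4x}$.

For $x>5/8$, consider only the walks that never visit $v^-$, and those that step there at once and never return to $v$. They give
\[
W\ge\tfrac23Z+\tfrac16(1-x)\ge\tfrac56(1-x/4)Z.
\]
Thus $f(x)\le\frac65e^{-4x}$, and $\frac65<e^{25/128}<e^{x^2/2}$.
\end{proof}

\begin{lemma}\label{lem:three}
If $d=3$, $p=1/4$ and $\lambda\ge4$, then $\A\psi_\lambda\le\psi_{\lambda+0.005}$.
\end{lemma}

\begin{proof}
Fix $x\in(0,1]$. With $g_j=\psi_\lambda((x+j)/3)$, the definition of $\A$ reads
\[
\A\psi_\lambda(x)=\frac{4-x}4g_0^3+\frac{3-x}2(1-g_0)g_1^2
+\frac{2-x}4(1-g_0)(1+g_0-2g_1)g_2.
\]
Let $q=e^{-\lambda/3}\le e^{-4/3}$. Since $g_0\ge q^x$ and $g_1\ge q^{1+x}$, we have $1-g_0\le1-q^x$ and
\[
(1-g_0)(1+g_0-2g_1)\le(1-q^x)(1+q^x-2q^{1+x}).
\]
Put $u_1(x)=q^2(q^{-x}-1)/x$ and $u_2(x)=u_1(x)(q^{-x}+1-2q)$. Then
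\begin{multline*}
\frac{\A\psi_\lambda(x)}{\psi_\lambda(x)}\le\frac{4-x}4e^{-x^2/3}\\
+x\Bigl(\frac{3-x}2u_1(x)e^{(2+4x-7x^2)/18}+\frac{2-x}4u_2(x)e^{(2+2x-4x^2)/9}\Bigr).
\end{multline*}

Both $u_i$ are positive mixtures of exponentials, so they are log-convex. For $q\le e^{-4/3}$,
\begin{align*}
u_1(0)&=q^2\log(1/q)\le0.0927,& u_1(1)&=q(1-q)\le0.1942,\\
u_2(0)&=2q^2(1-q)\log(1/q)\le0.1365,& u_2(1)&=(1-q)^2(1+2q)\le1.
\end{align*}
So the quantity in large parentheses is at most
\begin{multline*}
\Phi(x)=\frac{3-x}2(0.0927)^{1-x}(0.1942)^xe^{(2+4x-7x^2)/18}\\
+\frac{2-x}4(0.1365)^{1-x}e^{(2+2x-4x^2)/9}.
\end{multline*}
Also $\frac{4-x}4e^{-x^2/3}\le1-xR(x)$, where
\[
R(x)=\frac14+\frac x3\Bigl(1-\frac x4\Bigr)\Bigl(1-\frac{x^2}6\Bigr)
\]
is concave on $[0,1]$. Direct evaluation gives
\[
\begin{array}{c|ccccc}
x&0&1/4&1/2&3/4&1\\\hline
\Phi(x)\le&0.241&0.304&0.364&0.411&0.434\\
R(x)\ge&0.250&0.327&0.389&0.434&0.458
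\end{array}
\]

The logarithm of each term of $\Phi$ has second derivative at least $-2$, so $e^{x^2}\Phi(x)$ is log-convex. Between adjacent points of the table, $\Phi$ is therefore at most $e^{1/64}<1.016$ times its linear interpolant. Hence $\Phi\le R-0.005$ on $[0,1]$. We conclude that $\A\psi_\lambda(x)\le(1-0.005x)\psi_\lambda(x)$.
\end{proof}

For $d\ge4$, no initial bound is needed.

\begin{lemma}\label{lem:four}
If $p=1/4$, then $G_4(\lambda,x)\le1-0.006x$ for all $\lambda\ge0$ and $x\in[0,1]$.
\end{lemma}

\begin{proof}
Put $t=\lambda/3$. A leaf sends no particle to a given other leaf with probability $q=e^{-2t/3}$. The resident exits with probability $3/11$, goes to leaf $1$ with probability $2/11$, and opens a new leaf with probability $6/11$.

In the first two cases, $K=1$ has probability $q^3$ and $K=2$ has probability $3(1-q)q^4$. In the third case, $K=2$ has probability $q^4$ and $K=4$ has probability $\tau=1-q^4-2q^3(1-q^2)$.

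We use $5-3x\le5e^{-3x/5}$ and $1-e^{-tx}\ge x(1-e^{-t})$. These give $11(G_4-1)\le x(C(x)-3)$, where
\begin{multline*}
C(x)=5e^{-3x/5}\Bigl(q^3\frac{e^{2tx}-1}x+3(1-q)q^4\frac{e^{tx}-1}x\Bigr)\\
+6q^4\frac{e^{tx}-1}x-6\tau(1-e^{-t}).
\end{multline*}
Up to a constant, $C$ is a positive mixture of exponentials, so it is convex. It suffices to show that $C(0)$ and $C(1)$ are at most $2.93$.

With $\delta=\frac34(1-q^2)$, we have $t\le\delta/q$, $e^t-1\le\delta/q^2$, and $1-e^{-t}\ge\delta$. Since $10q^2-9q^4\le25/9$ and $q^3-q^5\le0.186$,
\[
C(0)\le\delta(-6+10q^2+33q^3-9q^4-12q^5)\le21\delta q^3\le2.93.
\]
Since $5e^{-3/5}\le2.75$ and $3.75q+6q^2-12q^3\le2$,
\begin{align*}
C(1)&\le2.75(1-q^3)+\delta(-6+14.25q^2+3.75q^3+6q^4-12q^5)\\
&\le2.75(1-q^3)+\delta(16.25q^2-6).
\end{align*}
The AM--GM inequality gives $(1-q^2)(16.25q^2-6)\le2.51q^2$. Therefore
\[
C(1)\le2.75+1.89q^2-2.75q^3\le2.89.\qedhere
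\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Let $p=1/4$. For $d=3$, Lemmas~\ref{lem:A}, \ref{lem:start} and~\ref{lem:three} give $f\le\psi_\lambda$ for arbitrarily large $\lambda$. So $\FM(3,1/4)$ is recurrent by Lemma~\ref{lem:rec}. For $d\ge4$, combine Lemma~\ref{lem:four} with Proposition~\ref{prop:suff}, taking $m=4$ and $\lambda_0=0$.

Now let $d=3$ and $p<1/4$. Even if every particle is activated, the expected number that reach the root is $\sum_n(3\hat p)^n<\infty$. Each of them visits the root finitely often. Hence $p_3\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:large}, there is $\lambda_1$ such that $G_4(\lambda,x)\le e^{-x/10}$ for all $\lambda\ge\lambda_1$ and $p\in[0.24,0.25]$.

The function $G_4$ is smooth in $(p,\lambda,x)$ and equals $1$ at $x=0$. So $(1-G_4)/x$ extends continuously to $[0.24,0.25]\times[0,\lambda_1]\times[0,1]$. By Lemma~\ref{lem:four} and uniform continuity, there is $p<1/4$ for which $G_4\le1-0.005x$ whenever $\lambda\le\lambda_1$. For this $p$, Proposition~\ref{prop:suff} applies to every $d\ge4$, with $\lambda_0=0$.
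\end{proof}

\section{Proof of Theorem~\ref{thm:lim}}\label{sec:lim}

The number $q^*$ is the smaller root of $8p(1-p)=1$.

\begin{lemma}\label{lem:brw}
Fix $p\in(q^*,1/2)$. Then $V\to\infty$ in probability as $d\to\infty$.
\end{lemma}

\begin{proof}
Consider the following branching random walk. A particle at $i\ge0$ moves to $i-1$ with probability $p$. Otherwise it is replaced by two particles at $i+1$. Particles are absorbed at $-1$.

Let $x_n$ be the probability that some particle is absorbed, starting from one particle at $n-1$. Then $x_0=1$ and
\[
x_n=px_{n-1}+(1-p)x_{n+1}(2-x_{n+1}),\qquad n\ge1.
\]
The ratios $r_n=x_n/x_{n-1}$ are at least $p$. Dividing by $x_n$ and using the AM--GM inequality gives
\[
1\ge4p(1-p)(2-x_{n+1})\,\frac{r_{n+1}}{r_n}.
\]
If $x_n\to0$, then $8p(1-p)>1$ forces $r_n\to0$, a contradiction. So $\sum x_n=\infty$. By the Borel--Cantelli lemma, if we start with one particle at each nonnegative integer, then infinitely many particles are absorbed.

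Given $N$ and $\delta>0$, we can therefore find $n$ and $t$ with the following property. Starting with one particle at each of $0,\dots,n-1$, at least $N$ particles are absorbed by time $t$ with probability at least $1-\delta$.

In the process defining $V$, the descending walk activates a particle at each of the depths $0,\dots,n-1$ in $T_v$. Keep $n$ such particles, one per depth, and regard all other particles of $T_v$ as dormant. Run the frog model from this state for $t$ rounds, moving the particles one at a time and stopping them at $v^-$. Only particles that are active in the original process are used.

There are at most $n2^t$ moves, and at most $n2^t$ particles are used. A downward move fails to find a dormant particle with probability at most $n2^t/d$. So the depths can be coupled to agree with the branching random walk, except with probability at most $(n2^t)^2/d$. A particle stopped at $v^-$ later returns to $v$ with probability $1/d$. Hence
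\[
\liminf_{d\to\infty}\P(V\ge N)\ge1-\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
Fix $p\in(q^*,1/2)$. Then $\hat p>3-2\sqrt2>1/6$ and $p^*(6)>0.14$. By Lemma~\ref{lem:large}, there is $\lambda_0$, not depending on $d$, such that $G_6(\lambda,x)\le e^{-x/10}$ for all $\lambda\ge\lambda_0$.

Choose $N$ and $\delta$ with $\delta+e^{-N}\le e^{-\lambda_0}$. For large $d$, Lemma~\ref{lem:brw} and Jensen's inequality give
\[
f(x)\le\delta+(1-\delta)e^{-Nx}\le\bigl(\delta+(1-\delta)e^{-N}\bigr)^x\le e^{-\lambda_0x}.
\]
By Proposition~\ref{prop:suff}, $\FM(d,p)$ is recurrent for all large $d$. Thus $\limsup p_d\le q^*$.

The bound $p_d\ge q^*$ is known \cite{BFJJT,GTW}, and we recall the argument. For $p<q^*$, give an active particle at depth $i$ the weight $\theta^i$, where $\theta=\sqrt{\hat p/2}$. Only downward steps can activate particles. So each time step multiplies the expected total weight by at most
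\[
\max\{2\theta,\;p/\theta+2(1-p)\theta\}=\sqrt{8p(1-p)}<1.
\]
The expected number of root visits is therefore finite.
\end{proof}

\section{Numerical estimates}\label{sec:num}

We prove Lemma~\ref{lem:num} by using convexity to reduce it to finitely many values of \eqref{eq:L} and \eqref{eq:Gamma}. The tabulated values, here and in Lemma~\ref{lem:three}, were evaluated directly from the displayed formulas, without software. They are rounded in the safe direction, and each can be checked on a calculator.

\subsection{Reduction in $h$}
Let $(h_0,\dots,h_4)=(0,\,0.08,\,0.15,\,0.2,\,3/11)$. Each $w_i$ is a product of two positive affine functions of $h$, divided by $1-h$. A positive affine function $A$ satisfies
\[
A(h)\le A(m)\exp\bigl(A(h)/A(m)-1\bigr).
\]
Apply this to both factors on each of the four intervals $[h_j,h_{j+1}]$, with $m=0.04$, $0.115$, $0.175$, $0.215$ respectively. On each interval this gives a log-convex majorant of $w_i$. The endpoint values of these majorants are at most the numbers $\hat w_{ij}$ in Table~\ref{tab:w}.

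\begin{table}[ht]
\[
\begin{array}{c|ccccc}
h_j&0&0.08&0.15&0.2&3/11\\\hline
\hat w_{1j}&1.238&1.117&1.003&0.915&0.788\\
\hat w_{2j}&0.383&0.326&0.271&0.228&0.169\\
\hat w_{3j}&0.0340&0.0189&0.0086&0.0034&0.0004
\end{array}
\]
\caption{Endpoint bounds for the majorants of $w_1,w_2,w_3$.}\label{tab:w}
\end{table}

For $\Lambda\ge3/2$, each $D_i$ is log-convex in $h$. The only factor that is not a positive mixture of exponentials is $\varphi=z+1-2q_1$. For this factor,
\[
\varphi\varphi''-(\varphi')^2=\Lambda^2\bigl(z-2(0.855)^2q_1z-2(0.145)^2q_1\bigr),
\]
which is positive because $z\ge1$ and $q_1\le0.65$.

So for $\Lambda\ge3/2$, the function $L(\Lambda,\cdot)$ has a convex majorant on each interval, and it lies below the piecewise linear interpolant of the values
\[
\hat L_j(\Lambda)=\sum_{i=1}^3\hat w_{ij}D_i(\Lambda,h_j),\qquad j=0,\dots,4.
\]
The bound required in Lemma~\ref{lem:num} is affine in $h$. It is therefore enough to check it for these five values.

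\subsection{Reduction in $\Lambda$}
For fixed $h$, the functions $(z-1)/(\Lambda h)$, $(z^3-1)/(\Lambda h)$ and $(1-q_1)/\Lambda$ are positive mixtures of exponentials in $\Lambda$. Hence each $D_i/\Lambda^2$ is log-convex in $\Lambda$, and so is $\hat L_j/\Lambda^2$.

For $0<a<b$ and $t\in[0,1]$, Hoeffding's lemma gives
\[
(1-t)a+tb\le a^{1-t}b^t\,e^{\log^2(b/a)/8}.
\]
It follows that, for $\Lambda\in[a,b]$,
\[
\hat L_j(\Lambda)\le e^{\log^2(b/a)/4}\max\{\hat L_j(a),\hat L_j(b)\}.
\]
For $a\ge3/2$, define
\[
\Delta(a,b)=\max_{0\le j\le4}\;
\frac{e^{\log^2(b/a)/4}\max\{\hat L_j(a),\hat L_j(b)\}-1}{1-11h_j/9}.
\]
We have shown that
\begin{equation}\label{eq:Delta}
L(\Lambda,h)\le1+\Delta(a,b)(1-\tfrac{11}9h)\qquad\text{for }\Lambda\in[a,b],\ h\in[0,3/11].
\end{equation}

On $[0,3/2]$, each $D_i$ increases with $\Lambda$, because $\Lambda e^{-c\Lambda}$ does so for $c\le2/3$. So \eqref{eq:Delta} also holds on this interval if we set
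\[
\Delta(0,3/2)=\max_{0\le j\le4}\frac{\hat L_j(3/2)-1}{1-11h_j/9}.
\]

\begin{table}[ht]
\[
\begin{array}{cc|ccccc|cc}
a&b&\hat L_0(b)&\hat L_1(b)&\hat L_2(b)&\hat L_3(b)&\hat L_4(b)&\Delta(a,b)&\Gamma(a)\\\hline
0&1.5&1.021&0.976&0.915&0.857&0.781&0.0210&0.0297\\
1.5&1.75&1.061&1.029&0.975&0.921&0.849&0.0674&0.0761\\
1.75&2&1.082&1.064&1.020&0.969&0.905&0.0869&0.0873\\
2&2.25&1.087&1.085&1.050&1.004&0.950&0.0985&0.0991\\
2.25&2.5&1.082&1.095&1.071&1.029&0.985&0.1088&0.1114\\
2.5&3&1.049&1.092&1.090&1.057&1.033&0.1215&0.1240\\
3&3.8&0.976&1.065&1.095&1.069&1.070&0.1353&0.1498\\
3.8&4.8&0.897&1.051&1.129&1.098&1.092&0.1771&0.1912\\
4.8&16/3&0.872&1.068&1.185&1.148&1.111&0.2307&0.2404
\end{array}
\]
\caption{Upper bounds for $\hat L_j(b)$ and $\Delta(a,b)$, and lower bounds for $\Gamma(a)$.}\label{tab:L}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
The intervals $[a,b]$ in Table~\ref{tab:L} cover $[0,16/3]$, and $\Delta(a,b)<\Gamma(a)$ in every row. For $\Lambda\in[a,b]$, take $\ell=a$. Since $1-11h/9\ge2/3$, the lemma follows from \eqref{eq:Delta}, with $\epsilon$ equal to two thirds of the smallest gap $\Gamma(a)-\Delta(a,b)$.
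\end{proof}

\end{document}
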